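\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb R}
\newcommand{\hil}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\ji}{\langle}
\newcommand{\jd}{\rangle}
\newcommand{\japa}{\langle x\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\medskip\noindent\underline{\bf Step #1}.\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-a}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark-a}{Remark A}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\title[Decay and spectrum for the BO Lax operator]{On the decay thresholds for the spectral transitions of the Benjamin-Ono Lax operator}
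\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the spectral type of the Lax operator of the Benjamin-Ono equation depends on the decay of the potential, answering three questions of Killip, Laurens and Vi\c{s}an. For potentials of size $|x|^{-\gamma}$, embedded eigenvalues and embedded singular continuous spectrum can occur if and only if $\gamma<1/2$. The absolutely continuous spectrum survives for every $\gamma>0$, and even for potentials of size $(\log|x|)^{-\beta}$ with $\beta>1/2$. It can disappear when $\beta=1/2$.
\end{abstract}
\maketitle

\section{Introduction}

We consider the real-valued initial value problem for the Benjamin-Ono (BO) equation \cite{Ben,On},
\begin{equation}\label{BO}
\begin{cases}
\partial_tu-\hil\partial_x^2u+2u\partial_xu=0,\qquad x,t\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $\hil$ is the Hilbert transform, with symbol $-i\sgn(\xi)$. The substitution $u(x,t)\mapsto-2u(-x,t)$ gives the normalization of \cite{LP}. The problem is globally well posed in $H^s(\R)$ for $s>-1/2$, see \cite{KLV} and the literature cited there.

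Solutions of \eqref{BO} cannot keep a fast spatial decay: a smooth nonzero solution cannot lie in $L^2(|x|^7dx)$ at three times \cite{FP}. For a range of exponents $\beta<7/2$, Linares and Ponce \cite{LP} showed that a solution which lies in $L^2(|x|^{2\beta}dx)$ at two times belongs to $H^\beta(\R)$. The limit on the decay originates at frequency zero, where the commutator of $\hil$ and $x$ is an operator of rank one. Here we study the other end of the scale. We ask how slowly the data may decay before the spectral theory underlying \eqref{BO} changes its nature. The answer is governed by a rank-one term of the same origin.

Let $L^2_\pm$ be the spaces of $L^2$ functions with Fourier support in $\pm[0,\infty)$. Let $\Pi$ and $\Pi_-$ be the orthogonal projections onto $L^2_+$ and $L^2_-$, and let $D=-i\partial_x$. For real $u\in L^2+L^\infty$, the Lax operator \cite{BK,Na}
\begin{equation}\label{Lax}
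L_u\psi=D\psi-\Pi(u\psi)
\end{equation}
is self-adjoint on $L^2_+$, with domain $H^1_+=H^1(\R)\cap L^2_+$. The BO flow preserves $L_u$ up to unitary equivalence. Negative eigenvalues correspond to solitons and the continuous spectrum corresponds to radiation. The following was known about the positive spectrum.

\begin{theorem-a}[\cite{Wu1,Sun,BKV,BGGM,GGM}]\leavevmode
\begin{enumerate}
\item[\rm(1)] If $u\in L^2(\R)$, then $L_u$ has essential spectrum $[0,\infty)$ and no positive eigenvalue.
\item[\rm(2)] If $u,\,xu\in H^1(\R)$ and $x^2u\in\R+L^2(\R)$, then a distorted Fourier transform diagonalizes $L_u$ on $(0,\infty)$. In particular, the spectrum is purely absolutely continuous there.
\end{enumerate}
\end{theorem-a}

\begin{remark-a}\leavevmode
\begin{enumerate}
\item[\rm(1)] Part (1) rests on an identity of Wu \cite{Wu1}. See \cite{Sun} for $\japa u\in L^2$ and \cite{BKV} for $u\in L^2$.
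\item[\rm(2)] Part (2) enters the proof of soliton resolution by Gassot, G\'erard and Miller \cite{GGM}. Jost solutions were constructed in \cite{Wu2} for $\japa^su\in L^2$, $s>1/2$, and a spectral decomposition for rough, weakly weighted data is given in \cite{PT}. As far as we know, no earlier result treats potentials which decay more slowly than square integrable functions.
\end{enumerate}
\end{remark-a}

Killip, Laurens and Vi\c{s}an \cite[Section 1.2]{KLV} asked for the decay threshold, in the scale of powers or of $L^p$ spaces, for each of three transitions: the appearance of embedded eigenvalues, the appearance of embedded singular continuous spectrum, and the disappearance of the absolutely continuous spectrum. They proposed these problems as steps toward an inverse scattering theory for slowly decaying data. We solve all three.

\subsection{Main Results}

\begin{theorem}\label{thm1}
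Let $u\in L^2(\R)+L^\infty(\R)$ be real.
\begin{enumerate}
\item[\rm(i)] If
\begin{equation}\label{hyp}
\int_\R\frac{u(x)^2}{1+|x|}\,dx<\infty,
\end{equation}
then the absolutely continuous part of $L_u$ is unitarily equivalent to $L_0$.
\item[\rm(ii)] If $\sup_{R\ge1}\int_{R\le|x|\le2R}u^2\,dx<\infty$, then the spectrum of $L_u$ is purely absolutely continuous on $(0,\infty)$.
\item[\rm(iii)] If $\int_{|x|\le R}u^2\,dx\le CR^d$ for some $d\in(0,1)$ and all $R\ge1$, then the singular part of the spectral measure of $L_u$ on $(0,\infty)$ is carried by a set of Hausdorff dimension at most $d$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $0<\gamma<1/2$. Each of the following holds for some smooth real function $u$.
\begin{enumerate}
\item[\rm(i)] $|u(x)|\le C\japa^{-\gamma}$, and $1$ is an eigenvalue of $L_u$.
\item[\rm(ii)] $|u(x)|\le C\japa^{-\gamma}$, and $L_u$ has singular continuous spectrum in $(0,\infty)$ but no positive eigenvalue.
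\item[\rm(iii)] $|u(x)|\le C(\log(2+|x|))^{-1/2}$, and the spectrum of $L_u$ is purely singular continuous on $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item[\rm(1)] For potentials $O(|x|^{-\gamma})$, or in $L^p$ with $2\le p<\infty$, the first two transitions occur at $\gamma=1/2$ and $p=2$. The endpoints belong to the purely absolutely continuous side. The third transition does not occur in either scale. For bounded potentials $O((\log|x|)^{-\beta})$ it occurs at $\beta=1/2$.

\item[\rm(2)] Theorem \ref{thm1}(iii) applies with $d=1-2\gamma$ or $d=1-2/p$. We do not know whether these values are optimal.

\item[\rm(3)] The picture differs from that of one-dimensional Schr\"odinger operators. There the first two thresholds are at $\gamma=1$ \cite{vNW,Ka,Ki}, and the third is at $\gamma=1/2$, $p=2$ \cite{CK,Re,DK,KLS}. The reason is that the waves of $L_u$ travel in one direction and are never reflected. They are scattered only through frequency zero.

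\item[\rm(4)] To prove Theorem \ref{thm1} we show that the local density of states, averaged at scale $r$, converges \emph{in total variation} to Lebesgue measure as $r\to\infty$. No Jost solutions are used. The starting point \eqref{Id2} is a weighted form of the commutation relation between $L_u$ and $x$ exploited in \cite{Wu1,Sun,Ge}.

\item[\rm(5)] The potential in Theorem \ref{thm2}(i) is of von Neumann-Wigner type \cite{vNW}, and its formula is related to the Bock-Kruskal transformation \cite{BK}. Producing singular continuous spectrum by repeated splitting of eigenvalues is an idea of Kiselev \cite{Ki}, see also \cite{Pe}. Removing absolutely continuous spectrum by barriers goes back to Simon and Spencer \cite{SS}. Our barriers are spectral gaps of oscillating potentials; the periodic gaps are described in \cite{GK}. The new ingredient is the estimate \eqref{key}, whose constant does not depend on the potential outside the barrier.
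\end{enumerate}
\end{remarks}

\section{Preliminaries}

Throughout, $u\in L^2+L^\infty$ is real and $L=L_u$. We write $P(\Delta)=P_u(\Delta)$ for the spectral projections of $L$, and $\mu_g=\ji P(\cdot)g,g\jd$. Inner products are linear in the first entry, and $\|\cdot\|$ denotes the $L^2$ norm or the operator norm. We set $|D|=\hil\partial_x$ and, for $r\ge1$,
\[
\rho_r(x)=\frac1{x+ir},\qquad K_r\psi=\rho_r\psi\quad(\psi\in L^2_+).
\]
Thus $\|\rho_r\|^2=\pi/r$, $\|\rho_r^2\|\sim r^{-3/2}$ and $\|K_r\|\le1/r$. The index $r$ is sometimes omitted.

\subsection{Identities}

\begin{lemma}
Let $\psi\in H^1_+$, $\Gamma=\Pi_-(u\psi)$, $E\in\R$ and $f=(L-E)\psi$. Let $q$ be a rational function which vanishes at infinity and has no pole other than $-ir$. Let $\phi\in H^2(\R)$ be real. Then
\begin{align}
L(q\psi)&=qL\psi+(Dq)\psi-\Pi(q\Gamma),\label{Id1}\\
[L,K_r]\psi&=i\rho_r^2\psi-\frac i{2\pi}\ji\psi,u\bar\rho_r\jd\rho_r,\label{Id2}\\
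\re\int\phi\,\psi\bar\Gamma\,dx&=\frac12\int(|D|\phi)|\psi|^2dx-\int(\hil\phi)\im(\bar\psi f)\,dx.\label{Id3}
\end{align}
Moreover, $\Pi(q\Gamma)$ is the principal part of $q\Gamma$ at $-ir$.
\end{lemma}

\begin{proof}
Multiplication by $q$ preserves $L^2_+$, so $\Pi(qu\psi)=q\Pi(u\psi)+\Pi(q\Gamma)$. This is \eqref{Id1}. The function $\Gamma$ is holomorphic in the lower half-plane, and $q\Gamma$ minus its principal part belongs to $L^2_-$. This proves the last assertion. Cauchy's formula gives $\Gamma(-ir)=\frac i{2\pi}\int u\psi\rho_r$, and \eqref{Id2} follows.

Next, $(D-u-E)\psi=f-\Gamma$. Multiplying by $\bar\psi$ and taking imaginary parts, we get
\[
\im(\psi\bar\Gamma)=-\tfrac12\partial_x|\psi|^2-\im(\bar\psi f).
\]
Since $(\phi+i\hil\phi)\psi\in L^2_+$ is orthogonal to $\Gamma$, we have $\int\phi\re(\psi\bar\Gamma)=\int(\hil\phi)\im(\psi\bar\Gamma)$. An integration by parts gives \eqref{Id3}.
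\end{proof}

Let $I$ be a compact interval with $0\notin I$, and let $\Delta\subset I$ be a Borel set. Since $L\rho_r=i\rho_r^2-\Pi(u\rho_r)$,
\begin{equation}\label{low}
P(\Delta)\rho_r=L^{-1}P(\Delta)\big(i\rho_r^2-\Pi(u\rho_r)\big),\qquad
\|P(\Delta)\rho_r\|\le C_I\big(r^{-3/2}+\|u\rho_r\|\big).
\end{equation}

\subsection{Inequalities}

For $h,m\in L^2(\R)$, the operator $h\,m(D)$ has Hilbert-Schmidt norm $(2\pi)^{-1/2}\|h\|\|m\|$. Hence $\|hP(\Delta)\|_{\HS}\le C_\Delta\|h\|$ for bounded $\Delta$. Also, $\|K_r^*\psi\|\le\|K_r\psi\|$ gives
\begin{equation}\label{HS}
\|P(\Delta)K_r\|_{\HS}\le\|K_rP(\Delta)\|_{\HS}.
\end{equation}
The next lemma follows the pattern of the dynamical bounds in \cite{La}.

\begin{lemma}\label{escape}
Let $\Delta$ be a bounded Borel set, $g=P(\Delta)g$ and $R\ge1$. Suppose that $\mu_g(J)\le m$ for every interval $J$ of length $1/R$. Then, with an absolute constant $C$,
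\[
\|RK_R^*g\|^2\le CmR^2\big(\|P(\Delta)K_R\|_{\HS}^2+\|P(\Delta)\rho_R\|\,\|u\rho_R\|\big).
\]
\end{lemma}

\begin{proof}
Put $g(s)=e^{-isL}g$. We use Strichartz's inequality \cite{St}
\begin{equation}\label{Str}
\int_0^R|\ji g(s),h\jd|^2ds\le CmR\,\|P(\Delta)h\|^2,\qquad h\in L^2_+.
\end{equation}
To see it, write $\ji g(s),h\jd=\int e^{-is\lambda}F\,d\mu_g$ with $\|F\|_{L^2(\mu_g)}\le\|P(\Delta)h\|$. Insert the weight $e^{-s^2/R^2}$ and apply Schur's test to the kernel $Re^{-R^2(\lambda-\lambda')^2/4}$.

Let $w=RK_R^*g(s)$ and $y(s)=\|w\|^2$. By \eqref{Id2},
\[
|y'|\le2R\,|\ji g(s),[L,K_R]w\jd|\le\frac{2y}R+R\,|\ji g(s),\rho_R\jd|\,|\ji g(s),h_R\jd|,
\]
where $h_R=RK_R\Pi(u\bar\rho_R)$ satisfies $\|h_R\|\le\|u\rho_R\|$. Summing \eqref{Str} over an orthonormal basis gives $\int_0^Ry\le CmR^3\|P(\Delta)K_R\|_{\HS}^2$. The lemma follows from $y(0)\le R^{-1}\int_0^Ry+\int_0^R|y'|$, the Cauchy-Schwarz inequality and \eqref{Str}.
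\end{proof}

\begin{lemma}\label{noeig}
If $u$ is bounded and vanishes on intervals $[R_n,2R_n]$ with $R_n\to\infty$, then $L_u$ has no positive eigenvalue.
\end{lemma}

\begin{proof}
Suppose that $L\psi=E\psi$ with $E>0$ and $\|\psi\|=1$. Take a real $\varphi\in C_0^\infty(1,2)$, $\varphi\ne0$, and let $\varphi_R=\varphi(\cdot/R)$ with $R=R_n$. By \eqref{Id3} and dominated convergence,
\begin{equation}\label{neg}
R\,\re\ji\varphi_R\psi,\varphi_R\Gamma\jd\longrightarrow\frac12(|D|\varphi^2)(0)=-\frac1{2\pi}\int\frac{\varphi(y)^2}{y^2}\,dy<0.
\end{equation}
Let $Z$ be the projection onto the frequencies $|\xi|\le E/2$. Since $\psi\in L^2_+$ and $\Gamma\in L^2_-$,
\[
\ji\varphi_R\psi,\varphi_R\Gamma\jd=\ji Z(\varphi_R\psi),Z(\varphi_R\Gamma)\jd+O(R^{-2}).
\]
As $u\varphi_R=0$, we have $\varphi_R\Gamma=(E-D)(\varphi_R\psi)+(D\varphi_R)\psi$. Therefore
\[
\re\ji\varphi_R\psi,\varphi_R\Gamma\jd\ge\frac E2\|Z(\varphi_R\psi)\|^2-\frac CR\|Z(\varphi_R\psi)\|-\frac C{R^2}\ge-\frac{C'}{R^2},
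\]
which contradicts \eqref{neg}.
\end{proof}

The following lemma opens spectral gaps at prescribed energies.

\begin{lemma}\label{gap}
There are absolute constants $\theta_0,C_0>0$ with the following property. Let $0<\sigma\le1/100$, and let $E_1,\dots,E_N\in[0.99,1.01]$ be at mutual distance at least $\sigma$. Let $\delta>0$ satisfy $\theta:=N^3(\delta/\sigma)^{1/2}\le\theta_0$. Then there are $\omega_j$ with $|\omega_j-E_j|\le2N\delta$ such that, for
\[
v(x)=2\sqrt\delta\,\sum_{k=1}^N\cos(\omega_kx)
\]
and $\min_j|E-E_j|\le\delta/10$, the resolvent $\G=(L_v-E)^{-1}$ exists and $\|\G\|\le C_0/\delta$. If in addition $\operatorname{supp}\widehat e\subset[0,\delta/100]$, then
\begin{equation}\label{gap2}
\tfrac12\|e\|^2\le\ji\G e,e\jd\le2\|e\|^2,\qquad\|\G e\|\le C_0\,\delta^{-1/2}\|e\|.
\end{equation}
\end{lemma}

\begin{proof}
Set $c_j=\sum_{E_k\ge E_j}1/E_k$ and $\omega_j=E_j+\delta c_j-\delta/(2E_j)$. Fix $j$ and $E$ with $|E-E_j|\le\delta/10$. Let $\Pi_1$ project onto the frequencies in $[0.6,1.4]$, and let $\Pi_2=\Pi-\Pi_1$. Then $\Pi_1v\Pi_1=0$ and $\|v\|_\infty\le2N\sqrt\delta$. The block $\Pi_2(L_v-E)\Pi_2$ has the inverse
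\[
B=(D-E)^{-1}\Pi_2+O(N\sqrt\delta).
\]
If the Schur complement $S=\Pi_1(D-E)-\Pi_1vBv\Pi_1$ is invertible on the range of $\Pi_1$, then
\begin{equation}\label{Schur}
\G=B+(\Pi_1+Bv\Pi_1)S^{-1}(\Pi_1+\Pi_1vB).
\end{equation}

We have $S=\Pi_1(D-E)-T+O(N^3\delta^{3/2})$, where $T=\Pi_1v(D-E)^{-1}\Pi_2v\Pi_1$ has norm $O(N^2\delta)$. Let $U=\{|\xi-\omega_j|\le\sigma/4\}$. Since $|\omega_k-\omega_l|>\sigma/2$ for $k\neq l$, the compression of $T$ to the frequencies in $U$ is the multiplier
\[
\delta\sum_k\Big(\frac1{\xi+\omega_k-E}+\frac{1_{\xi>\omega_k}}{\xi-\omega_k-E}\Big)
=\delta\Big(c_j-\frac{1_{\xi>\omega_j}}{E_j}\Big)+O\big(N\delta(|\xi-\omega_j|+N\delta)\big).
\]
Let $\Lambda$ be the multiplier equal to $\xi-E$ on $[0.6,1.4]\setminus U$, and to
\[
\xi-\omega_j+\frac\delta{2E_j}\sgn(\xi-\omega_j)+E_j-E\qquad\text{on }U.
\]
Then $|\Lambda|\ge|\xi-\omega_j|+\delta/3$ on $U$, and $|\Lambda|\ge\sigma/5$ off $U$. Moreover $\|S-\Lambda\|\lesssim N^2\delta$. By the choice of $\omega_j$, the compression of $S-\Lambda$ to $U$ consists only of the two error terms above. Estimating block by block,
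\[
\big\||\Lambda|^{-1/2}(S-\Lambda)|\Lambda|^{-1/2}\big\|\lesssim N^2(\delta/\sigma)^{1/2}+N^3\sqrt\delta\lesssim\theta.
\]
For small $\theta_0$ this gives $S^{-1}=|\Lambda|^{-1/2}(\sgn\Lambda+O(\theta))|\Lambda|^{-1/2}$. Hence $\|\G\|\lesssim1/\delta$.

Now let $e$ be as stated, with $\|e\|=1$. Then $\Pi_1e=0$ and $Be=-e/E+O(N\sqrt\delta)$. So $y=\Pi_1vBe$ equals $-E^{-1}\sqrt\delta\sum_ke^{i\omega_kx}e+O(N^2\delta)$, and
\[
|\Lambda|^{-1/2}y=-E^{-1}\sqrt\delta\,|\Lambda|^{-1/2}(e^{i\omega_jx}e)+O(\theta).
\]
On the Fourier support of $e^{i\omega_jx}e$ we have $0.39\le\Lambda/\delta\le0.62$. By \eqref{Schur}, $\ji\G e,e\jd=\ji Be,e\jd+\ji S^{-1}y,y\jd$. This lies within $O(\theta)$ of the interval $[0.55,1.65]$. Finally, $\|\G e\|\lesssim1+\|S^{-1}y\|\lesssim\delta^{-1/2}$.
\end{proof}

\subsection{General Argument}

All parts of Theorem \ref{thm1} rest on the measures
\[
\nu_r(\Delta)=2r\|K_rP(\Delta)\|_{\HS}^2=\tr\Big(P(\Delta)\frac{2r}{x^2+r^2}P(\Delta)\Big).
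\]
For $u=0$, each $\nu_r$ is Lebesgue measure on $(0,\infty)$.

\begin{proposition}\label{GENARG}
For every bounded Borel set $\Delta$,
\begin{equation}\label{A1}
\frac d{dr}\nu_r(\Delta)=\frac1\pi\re\ji P(\Delta)\rho_r,u\bar\rho_r\jd.
\end{equation}
If \eqref{hyp} holds and $\Delta$ lies in a compact interval $I$ with $0\notin I$, then
\begin{equation}\label{A2}
\big|\nu_r(\Delta)-|\Delta\cap(0,\infty)|\big|\le C_I\int_r^\infty\big(t^{-3}+\|u\rho_t\|^2\big)dt\longrightarrow0\qquad\text{as }r\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
Write $P=P(\Delta)$. The operator $PhP$ has trace norm at most $C_\Delta\|h\|_{L^1}$, and $\partial_r\frac{2r}{x^2+r^2}=2\re\rho_r^2$. Hence $\frac d{dr}\nu_r(\Delta)=2\re\tr(PK_r^2P)$. By \eqref{Id2}, $P[L,K_r]P$ is of trace class, and
\[
\tr(P[L,K_r]P)=i\tr(PK_r^2P)-\frac i{2\pi}\ji P\rho_r,u\bar\rho_r\jd.
\]
Since $\rho_r-\rho_s\in L^1$, the operator $P(K_r-K_s)P$ is of trace class, and its commutator with the bounded operator $LP$ has trace zero. So the left side does not depend on $r$. The right side tends to $0$ as $r\to\infty$. Both sides therefore vanish, which proves \eqref{A1}.

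By \eqref{low}, the right side of \eqref{A1} is a signed measure in $\Delta$ whose total variation on $I$ is at most $C_I(r^{-3}+\|u\rho_r\|^2)$. Moreover
\[
\int_1^\infty\|u\rho_r\|^2dr\lesssim\int\frac{u^2}{1+|x|}\,dx.
\]
Thus $\nu_r$ converges in total variation on $I$, at the rate stated in \eqref{A2}.

It remains to identify the limit. Fix $z$ with $\im z>0$. The operator $(D-z)^{-1}\Pi$ is convolution with a function $k\in L^2$ such that $xk\in L^\infty$. Hence $|\rho_r|^2*|k(-\,\cdot)|^2\le C_z|\rho_r|^2$, and the resolvent identity gives
\[
\sqrt r\,\big\|K_r\big((L-z)^{-1}-(L_0-z)^{-1}\big)\big\|_{\HS}\le C_z\sqrt r\,\|u\rho_r\|.
\]
By \eqref{hyp} and dominated convergence,
\begin{equation}\label{A3}
r\|u\rho_r\|^2\longrightarrow0.
\end{equation}
Therefore
\[
\int\frac{d\nu_r(\lambda)}{|\lambda-z|^2}=2r\|K_r(L-z)^{-1}\|_{\HS}^2\longrightarrow\int_0^\infty\frac{d\lambda}{|\lambda-z|^2}.
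\]
Convergence of the Poisson integrals at every $z$ implies that $\nu_r$ tends vaguely to Lebesgue measure on $(0,\infty)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

The hypotheses of parts (ii) and (iii) imply \eqref{hyp}. Below, $I$ is a compact interval with $0\notin I$, and $\Delta\subset I$ is a Borel set.

\subsection*{Part (i)}
\step1 Let $I\subset(0,\infty)$, and suppose that the absolutely continuous part of $P(\Delta)$ vanishes. After removing a Lebesgue null set from $\Delta$, we have $P(\Delta)=0$. Then $\nu_r(\Delta)=0$ for all $r$, and \eqref{A2} gives $|\Delta|=0$. So the absolutely continuous spectrum has multiplicity at least one almost everywhere on $(0,\infty)$.

\step2 Suppose that $|\Delta|>0$ and that the absolutely continuous multiplicity is at least $n\geq1$ on $\Delta$. There are $g_1,\dots,g_n$ with $d\mu_{g_j}=1_\Delta\,d\lambda$ which generate mutually orthogonal cyclic subspaces. Let $Q_j\le P(\Delta)$ be the projections onto these subspaces, and let $g_j(s)=e^{-isL}g_j$. By Plancherel's theorem,
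\begin{equation}\label{Pl}
\int_\R|\ji g_j(s),h\jd|^2ds=2\pi\|Q_jh\|^2.
\end{equation}
Consider
\[
a_j(s)=\Big\ji\frac{x-ir}{x+ir}\,g_j(s),g_j(s)\Big\jd=|\Delta|-2ir\ji K_rg_j(s),g_j(s)\jd.
\]
Since $K_rP(\Delta)$ is compact and $g_j(s)\rightharpoonup0$, we have $a_j(s)\to|\Delta|$ as $s\to\pm\infty$. On the other hand, $a_j(0)\to-|\Delta|$ as $r\to\infty$. So $\int|a_j'|\ge4|\Delta|-o(1)$. By \eqref{Id2} and \eqref{Pl},
\[
\int_\R|a_j'|\,ds\le4\pi r\|K_rQ_j\|_{\HS}^2+2r\|P(\Delta)\rho_r\|\,\|u\rho_r\|.
\]
The last term tends to $0$ by \eqref{low} and \eqref{A3}. We sum over $j$ and use \eqref{A2} to obtain
\[
4n|\Delta|\le2\pi|\Delta\cap(0,\infty)|.
\]
Thus $I\subset(0,\infty)$ and $n=1$. Together with Step 1, this proves (i).

\subsection*{Part (ii)}
Let $I\subset(0,\infty)$ and $|\Delta|=0$. We must show that $P(\Delta)=0$. Write $\rho_t=\alpha_t-i\beta_t$, with $\alpha_t=x/(x^2+t^2)$ and $\beta_t=t/(x^2+t^2)$. Summing over dyadic shells, we find for $t\ge2$
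\begin{equation}\label{e1}
\|u\alpha_t\|\lesssim t^{-1},\qquad\|u\rho_t\|\lesssim t^{-1}(\log t)^{1/2}.
\end{equation}
Set $Ah=L^{-1/2}P(\Delta)\Pi(uh)$. By \eqref{A1} and \eqref{low},
\[
\pi\frac d{dt}\nu_t(\Delta)=-\re\ji A\rho_t,A\bar\rho_t\jd+O(t^{-3/2}\|u\rho_t\|)=\|A\beta_t\|^2-\|A\alpha_t\|^2+o(t^{-2}).
\]
Since $\nu_t(\Delta)\to0$ by \eqref{A2},
\begin{equation}\label{e2}
r\,\nu_r(\Delta)\le C_I\,r\int_r^\infty\|P(\Delta)\Pi(u\alpha_t)\|^2dt+o(1).
\end{equation}
By monotone convergence, the left side tends to $2\operatorname{rank}P(\Delta)$. The right side is bounded by \eqref{e1}, so $P(\Delta)$ has finite rank. The functions $tu\alpha_t$ are bounded in $L^2$ and tend to zero locally, hence weakly. Therefore $t\|P(\Delta)\Pi(u\alpha_t)\|\to0$, and \eqref{e2} yields $P(\Delta)=0$.

\subsection*{Part (iii)}
Let $I\subset(0,\infty)$, and let $\Delta\subset I$ be a Lebesgue null set carrying the singular part of $P$ on $I$. Let $f$ be a vector of maximal spectral type. Suppose that $\mu_f|_\Delta$ is not carried by a set of dimension at most $d$. The Rogers-Taylor theorem (see \cite[Section 2]{La}) then provides $\vartheta>d$, $M>0$ and a Borel set $\Delta'\subset\Delta$ such that $g=P(\Delta')f$ is nonzero and $\mu_g(J)\le M|J|^\vartheta$ for all intervals with $|J|\le1$.

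The hypothesis gives $\|u\rho_R\|^2\lesssim R^{d-2}$. By \eqref{low}, \eqref{HS} and \eqref{A2},
\[
\|P(\Delta)\rho_R\|^2+\|P(\Delta)K_R\|_{\HS}^2\lesssim R^{d-2}.
\]
Lemma \ref{escape} shows that $\|RK_R^*g\|^2\lesssim R^{d-\vartheta}\to0$. But $\|RK_R^*g\|\to\|g\|$, a contradiction. Exhausting $(0,\infty)$ by countably many intervals $I$ completes the proof. \qed

\section{Proof of Theorem \ref{thm2}}

\subsection*{Case 1: an embedded eigenvalue}
We prescribe the density $w=|\psi|^2$ of the eigenfunction and recover the potential from it. Let $\kappa=1-2\gamma\in(0,1)$, and put
\[
W(x)=\re\big(A(1-ix)^{-1}-(1-ix)^{-1-\kappa}\big),\qquad Q(x)=(1-ix)^{\gamma-2}.
\]
Since $\cos((1+\kappa)\pi/2)<0$, for large $A$ the function $W$ is positive and $W\sim\japa^{-1-\kappa}$. Also
\[
F_0:=\Pi DW=\tfrac12\big(A(1-ix)^{-2}-(1+\kappa)(1-ix)^{-2-\kappa}\big).
\]
For large $R$, define
\[
w(x)=W(x/R)+2R^{-1/2}\re\big(e^{ix}Q(x/R)\big),\qquad F=\Pi Dw.
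\]
Then $w=W(x/R)(1+y)$ and $F=e^{ix}q\,(1+z)$, where
\[
q(x)=R^{-1/2}Q(x/R)\Big(1+\frac{2-\gamma}{R-ix}\Big),\qquad z(x)=\frac{e^{-ix}F_0(x/R)}{R\,q(x)}.
\]
The functions $y$, $z$ and each of their derivatives are $O(R^{-1/2}\ji x/R\jd^{-\gamma})$. Fix $R$ so that $|y|,|z|\le1/2$. Note that $q$ is an outer function in the upper half-plane.

Let $\ell=\log|1+z|-\frac12\log w$, and let $Y=q\,e^{\ell+i\hil\ell}$, where $\hil\ell$ is defined up to a constant. This is an outer function of modulus $|F|/\sqrt w=O(\japa^{-1})$, so $Y\in L^2_+$. The quotient $\psi=F/Y$ belongs to the Smirnov class and satisfies $|\psi|^2=w\in L^1$. Hence $\psi\in L^2_+$. Define
\[
u=\frac{D\psi+\bar Y}\psi-1.
\]
We have $D\psi/\psi=\partial_x\arg\psi-iw'/(2w)$, $\bar Y/\psi=\bar F/w$ and $\im\bar F=w'/2$. So $u$ is real. Since $\arg\psi=x+\arg(1+z)-\hil\ell$,
\[
u=\partial_x\arg(1+z)-|D|\ell+\frac{\re F}w.
\]
The first and last terms are $O(\japa^{-\gamma})$. To bound the middle term we use
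\[
|D|h(x)=\frac1{2\pi}\int\frac{2h(x)-h(x+s)-h(x-s)}{s^2}\,ds.
\]
This is $O(\japa^{-\gamma})$ for $h=\log|1+z|$ and for $h=\log(1+y)$. It is $O(\japa^{-1}\log(2+|x|))$ for $h=\log W(x/R)$. Thus $u$ is smooth and $O(\japa^{-\gamma})$.

Finally, $u\psi=(D-1)\psi+\bar Y$ with $\bar Y\in L^2_-$. Hence $\psi\in H^1_+$ and $L_u\psi=\psi$.

\subsection*{Case 2: embedded singular continuous spectrum}
Fix $\eta\in(0,1/2)$ with $(1/2-\eta)/(1+\eta)\ge\gamma$. Let $\ve=\eta^2/100$, and fix an integer $p\ge2/\ve$. Implicit constants depend only on $\eta$ and $p$. For large $r$ set
\[
\delta(r)=r^{-1+2\ve},\qquad\sigma(r)=\tfrac13r^{-(1+2\ve)/(1+\eta)}.
\]
We call a nonempty set $\{E_1,\dots,E_N\}\subset[0.99,1.01]$ \emph{admissible at scale $r$} if $N\le r^{\eta/25}$ and its points are at mutual distance at least $\sigma(r)$.

In Steps 1--3 we fix such a set and write $\delta=\delta(r)$, $\sigma=\sigma(r)$. Since $\delta/\sigma\lesssim r^{-\eta/2}$, Lemma \ref{gap} applies. It gives a potential $v$ with
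\begin{equation}\label{amp}
\|v\|_\infty\le2N\sqrt\delta\le r^{-1/2+\eta}.
\end{equation}
We put $\J=\bigcup_j[E_j-\delta/10,E_j+\delta/10]$.

\step1 \emph{An estimate inside a barrier.} For $R\ge r$ define
\[
\chi_R=\Big(\frac{iR}{x+iR}\Big)^p,\qquad\Theta_R=\Big(\frac{iRx}{(x+iR)^2}\Big)^p,\qquad V_R=\operatorname{span}\{\rho_R,\dots,\rho_R^{2p}\}.
\]
Note that $|\Theta_R|\le\min(|x|/R,R/|x|)^p$. Let $u$ be bounded and real, with
\begin{equation}\label{bar}
\|(u-v)\Theta_R\|_\infty\lesssim1/R.
\end{equation}
Let $E\in\J$, $\psi\in H^1_+$, $f=(L_u-E)\psi$ and $\Gamma=\Pi_-(u\psi)$. We claim that
\begin{equation}\label{key}
\delta\|\Theta_R\psi\|^2+\|\Pi(\chi_R\Gamma)\|^2+\sup_{h\in V_R,\ \|h\|=1}|\ji\psi,h\jd|^2
\lesssim\mathcal Q:=\frac{\|\psi\|^2}R+\|\psi\|\|f\|+\frac{\|f\|^2}\delta.
\end{equation}

Let $\G=(L_v-E)^{-1}$. If $h\in V_R$, then $\widehat h(\xi)$ is a polynomial of degree less than $2p$ times $e^{-R\xi}$ on $\xi>0$. Since $\delta R\ge r^{2\ve}$, the part of $h$ with frequencies above $\delta/100$ has norm at most $\delta^2\|h\|$. So Lemma \ref{gap} gives
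\begin{equation}\label{gap3}
\tfrac13\|h\|^2\le\ji\G h,h\jd\le3\|h\|^2,\qquad\|\G h\|\lesssim\delta^{-1/2}\|h\|,\qquad h\in V_R.
\end{equation}

Set $e=\Pi(\Theta_R\Gamma)\in V_R$. By \eqref{Id1},
\begin{equation}\label{e3}
\Theta_R\psi=\G F-\G e,\qquad F=\Theta_Rf+(D\Theta_R)\psi+\Pi\big((u-v)\Theta_R\psi\big).
\end{equation}
Here $\|F\|\lesssim\|f\|+\|\psi\|/R$, so $\|F\|^2\lesssim\delta\mathcal Q$. Pairing \eqref{e3} with $e$ gives
\[
\ji\G e,e\jd=\ji F,\G e\jd-\int|\Theta_R|^2\psi\bar\Gamma\,dx.
\]
By \eqref{Id3} and scaling, the real part of the last integral is $O(\|\psi\|^2/R+\|\psi\|\|f\|)$. Hence \eqref{gap3} gives $\|e\|^2\lesssim\mathcal Q^{1/2}\|e\|+\mathcal Q$, that is, $\|e\|^2\lesssim\mathcal Q$. Returning to \eqref{e3} and using \eqref{gap3} again, we obtain
\[
\delta\|\Theta_R\psi\|^2\lesssim\mathcal Q,\qquad|\ji\psi,\Pi(\bar\Theta_Rh)\jd|^2=|\ji\Theta_R\psi,h\jd|^2\lesssim\mathcal Q\|h\|^2\quad(h\in V_R).
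\]

Two finite-dimensional facts complete the proof of \eqref{key}. By scaling, their constants do not depend on $R$. First, $h\mapsto\Pi(\bar\Theta_Rh)$ is an automorphism of $V_R$, because it is triangular and $\Theta_R(iR)=4^{-p}\neq0$. Second, $\Theta_R$ has a pole of exact order $2p$ at $-iR$. So $e$ determines the first $2p$ Taylor coefficients of $\Gamma$ at that point, and $\|\Pi(\chi_R\Gamma)\|\lesssim\|e\|$.

\step2 \emph{The eigenvalues in the gaps.} Let $\tilde u$ be real, with $|\tilde u|\le1$ and $\tilde u=v$ for $|x|\ge r$. By Weyl's theorem, the spectrum of $L_{\tilde u}$ in $\J$ is discrete. Let $\psi$ be a normalized eigenfunction with eigenvalue in $\J$. Condition \eqref{bar} holds for $\tilde u$ whenever $R\ge r^{1+\ve}$. Applying \eqref{key} on dyadic scales and summing, we get
\begin{equation}\label{loc}
\int_{|x|\ge R}|\psi|^2dx\lesssim\frac1{\delta R},\qquad R\ge r^{1+\ve}.
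\end{equation}

Take two orthonormal eigenfunctions with eigenvalues $E,E'\in\J$, and let $s=r^{1+2\ve}$. Their span contains a unit vector $\varphi$ orthogonal to $\rho_s$. By \eqref{Id2},
\[
\Big|\int\rho_s^2|\varphi|^2dx\Big|=|\ji[L_{\tilde u}-E,K_s]\varphi,\varphi\jd|\le\frac{2|E-E'|}s.
\]
By \eqref{loc} with $R=r^{1+\ve}$, the left side equals $s^{-2}(1+O(r^{-\ve}))$. Writing $r'=r^{1+\eta}$, we conclude that
\[
|E-E'|\ge\frac1{3s}=\sigma(r').
\]
Thus the eigenvalues $E_1',\dots,E_{N'}'$ of $L_{\tilde u}$ in $\J$ are simple and $\sigma(r')$-separated. Each component of $\J$ contains at most $1+3s\delta/5\le r^{4\ve}$ of them, so
\[
N'\le r^{\eta/25+4\ve}=(r')^{\eta/25}.
\]
We put $\sigma'=\sigma(r')$, $\delta'=\delta(r')$ and $\J'=\bigcup_i[E_i'-\delta'/10,E_i'+\delta'/10]$.

\step3 \emph{Stability under distant changes.} Let $u$ be any real function with $|u|\le1$ and $u=\tilde u$ for $|x|\le r'/4$. We claim that
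\begin{equation}\label{stab}
\|P_u(\R\setminus\J')P_{\tilde u}(\J)\|\lesssim r^{-\ve/2}.
\end{equation}

Take $R=(r')^{1-\ve}$. Then $R\ge r^{1+\eta-2\ve}$ and $\delta R\ge r^\eta$. Condition \eqref{bar} holds for both $u$ and $\tilde u$, and $\|(u-\tilde u)\chi_R\|_\infty\lesssim1/R$. Let $\psi$ be a normalized eigenfunction of $L_{\tilde u}$ with eigenvalue $E\in\J$. By \eqref{Id1}, and by \eqref{key} for $\tilde u$,
\begin{equation}\label{e4}
(L_u-E)(\chi_R\psi)=y-e,\qquad\|y\|\lesssim1/R,\quad e\in V_R,\quad\|e\|^2\lesssim1/R.
\end{equation}

For $1/R\le t\le1$, let $\Psi=P_u(t\le|\lambda-E|<2t)\,e$. Then \eqref{key}, applied to $u$ and $\Psi$, gives
\[
\|\Psi\|^4=|\ji\Psi,e\jd|^2\lesssim\frac1R\Big(t+\frac{t^2}\delta\Big)\|\Psi\|^2.
\]
Combining this with \eqref{e4},
\[
\|P_u(t\le|\lambda-E|<2t)\chi_R\psi\|^2\lesssim\frac1{Rt}+\frac1{\delta R}.
\]
The region $|\lambda-E|\ge1$ contributes $O(1/R)$, by \eqref{e4}. Also, $|1-\chi_R|\lesssim\min(1,|x|/R)$. Using \eqref{loc} at radius $r^{1+\eta/2}$, we get $\|(1-\chi_R)\psi\|^2\lesssim r^{-\eta/2}$. Summing over $O(\log R)$ dyadic values of $t$, we arrive at
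\begin{equation}\label{e5}
\|P_u(|\lambda-E|\ge\tau)\psi\|^2\lesssim\frac1{R\tau}+r^{-\eta/2},\qquad1/R\le\tau\le1.
\end{equation}

Now let $\psi_i$ be the normalized eigenfunction for $E_i'$, and let $\sum|c_i|^2=1$. Split $\R\setminus\J'=A_i\cup B_i$, where $A_i$ is the part on which $|\lambda-E_i'|<\sigma'/2$. The sets $A_i$ are disjoint. Since $R\delta'=(r')^\ve$, \eqref{e5} with $\tau=\delta'/10$ gives
\[
\Big\|\sum_ic_iP_u(A_i)\psi_i\Big\|^2=\sum_i|c_i|^2\|P_u(A_i)\psi_i\|^2\lesssim r^{-\ve}.
\]
Since $R\sigma'\gtrsim r^{\eta/2}$ and $N'\le r^{\eta/10}$, \eqref{e5} with $\tau=\sigma'/2$ gives
\[
\Big\|\sum_ic_iP_u(B_i)\psi_i\Big\|^2\le\sum_i\|P_u(B_i)\psi_i\|^2\lesssim r^{\eta/10-\eta/2}.
\]
These two bounds prove \eqref{stab}.

\step4 \emph{The iteration.} Take smooth even functions $\zeta,\tilde\zeta$ with values in $[0,1]$. We require $\zeta=1$ for $|x|\le1/4$ and $\zeta=0$ for $|x|\ge1/3$, while $\tilde\zeta=0$ for $|x|\le2/3$ and $\tilde\zeta=1$ for $|x|\ge1$. Let $r_0$ be large and $r_{k+1}=r_k^{1+\eta}$.

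We start from the set $\{1\}$, admissible at scale $r_0$, with its potential $v_0$ and its window $\J_0$. Put $u_0=\tilde\zeta(x/r_0)v_0$. For a fixed nonzero $h\in C_0^\infty(-1/2,1/2)$, the function $g=\Pi(e^{ix}h(x/r_0))$ satisfies $\|(L_{u_0}-1)g\|\lesssim r_0^{-1}\|g\|$. Since $r_0^{-1}\ll\delta(r_0)$, the projection $P_0=P_{u_0}(\J_0)$ is nonzero.

Suppose that $u_k$, $v_k$ and $\J_k$ have been constructed, with $u_k=v_k$ for $|x|\ge r_k$ and $P_k=P_{u_k}(\J_k)\ne0$. The eigenvalues of $L_{u_k}$ in $\J_k$ lie within $\sum_j\delta(r_j)<1/100$ of $1$. By Step 2, they form an admissible set at scale $r_{k+1}$. Let $v_{k+1}$ and $\J_{k+1}$ correspond to this set, and define
\[
u_{k+1}=\zeta(x/r_{k+1})\,u_k+\tilde\zeta(x/r_{k+1})\,v_{k+1}.
\]
By \eqref{stab}, $\|(1-P_{k+1})P_k\|\le\ve_k:=Cr_k^{-\ve/2}$. We choose $r_0$ so large that $\sum\ve_k\le1/2$. In particular $P_{k+1}\ne0$, and the construction continues.

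The limit $u=\lim u_k$ is smooth and equals $u_k$ for $|x|\le r_{k+1}/4$. The potential $v_k$ contributes only where $|x|\le r_{k+1}$. So \eqref{amp} and the choice of $\eta$ give $|u|\lesssim\japa^{-\gamma}$. Since $u$ vanishes on $[r_k/3,2r_k/3]$, Lemma \ref{noeig} excludes positive eigenvalues.

Let $f$ be a unit vector in the range of $P_0$, and let $f_k=P_k\cdots P_0f$. Then $\|f-f_k\|\le\sum_{j<k}\ve_j$. Applying \eqref{stab} to $u$ and $\tilde u=u_k$, we get
\[
\|P_u(\R\setminus\J_{k+1})f\|\le\sum_{j\le k}\ve_j\le\frac12.
\]
Hence $\mu_f(\limsup\J_k)\ge3/4$. But $\sum|\J_k|\le\sum r_k^{\eta/25-1+2\ve}<\infty$, so $\limsup\J_k$ is a Lebesgue null subset of $(0,\infty)$. As $\mu_f$ has no atoms there, it has a nonzero singular continuous part.

\subsection*{Case 3: absence of absolutely continuous spectrum}
\step1 \emph{The potential.} The operator with potential $\kappa v(\kappa x)$ is unitarily equivalent to $\kappa L_v$. Thus Lemma \ref{gap}, with $N=1$, has the following consequence. If $\kappa,b>0$ and $b/\kappa$ is small enough, there is $\omega\in[\kappa/2,2\kappa]$ such that $v=b\cos(\omega x)$ satisfies
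\begin{equation}\label{e6}
\|(L_v-E)^{-1}\|\lesssim\kappa/b^2\qquad\text{for }|E-\kappa|\le b^2/(40\kappa).
\end{equation}

Let $r_n=(n!)^{100}$ and $b_n=(\log r_{n+1})^{-1/2}$. Then $b_n^2\sim1/(n\log n)$, so $b_n\to0$ and $\sum b_n^2=\infty$. For $m=1,2,\dots$ choose successive disjoint finite blocks of indices $n$, and numbers $\kappa_n\in[1/m,m]$ for $n$ in the $m$-th block. We do this so that \eqref{e6} applies to $(\kappa_n,b_n)$ and the intervals
\[
J_n=\{|E-\kappa_n|\le b_n^2/(40\kappa_n)\}
\]
of the $m$-th block cover $[1/m,m]$. Every $E>0$ then belongs to infinitely many $J_n$. Let $v_n=b_n\cos(\omega_nx)$ be the corresponding potentials, and let $v_n=0$ for $n$ outside the blocks.

Using smooth cutoffs, take $u$ with $|u|\le b_n$ on $r_n\le|x|\le r_{n+1}$, with $u=0$ for $|x|\le r_1$ and on $r_n\le|x|\le2r_n$, and with
\[
u=v_n\qquad\text{on }3r_n\le|x|\le r_{n+1}/2.
\]
Then $|u|\lesssim(\log(2+|x|))^{-1/2}$. The essential spectrum of $L=L_u$ is $[0,\infty)$, and Lemma \ref{noeig} excludes positive eigenvalues.

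\step2 \emph{The barrier estimate.} Fix $E>0$; constants may now depend on $E$. Let $n$ be large with $E\in J_n$, so that $\kappa_n$ is close to $E$. Write
\[
v=v_n,\quad\G=(L_v-E)^{-1},\quad R=(r_nr_{n+1})^{1/2},\quad t=n^{-7},\quad I=[E-t,E+t],
\]
and $\rho=\rho_R$, $K=K_R$. Then $\|\G\|\lesssim n^2$ and $\sqrt R\,\|(u-v)\rho\|\lesssim n^{-25}$, while $R$ grows faster than any power of $n$. We claim that
\begin{equation}\label{e7}
\sqrt R\,\|P(I)\rho\|+\sqrt R\,\|P(I)K\|_{\HS}\lesssim n^{-15}.
\end{equation}

We have $P(I)=P(I)(L-E)\G+P(I)\Pi(u-v)\G$. Let $A$ be the vector $\sqrt R\rho$, measured in $L^2$, or the operator $\sqrt RK$, measured in the Hilbert-Schmidt norm. Three applications of this identity give
\[
\|P(I)A\|\le t^3\|\G^3A\|+\sum_{j=1}^3\|(u-v)\G^jA\|.
\]
The first term is $O(n^{-21+6})$, because $\|\G K\|_{\HS}\lesssim\|\G\|\|\rho\|$. It remains to bound the sum.

For the operator, \eqref{Id2} gives $\|\G[L_v,K]\|_{\HS}\lesssim n^2/R$. Hence
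\[
\|\G^jK-K\G^j\|_{\HS}\lesssim n^8/R,\qquad j\le3.
\]
Also $\|(u-v)K\G^j\|_{\HS}\lesssim n^6\|(u-v)\rho\|$. So the sum is $O(n^{-19})$.

For the vector, let $L^{\rm per}$ be the operator \eqref{Lax}, with potential $v$, on the $2\pi/\omega_n$-periodic functions with nonnegative frequencies. It has compact resolvent. Let $W$ be a smooth function of this kind, with mean $\widehat W(0)$. Since $\Pi(e^{-i\omega_nx}\rho_s)=e^{-\omega_ns}\rho_s$,
\begin{equation}\label{e8}
L_v(W\rho_s)=(L^{\rm per}W)\rho_s+iW\rho_s^2-\tfrac12b_n\widehat W(0)e^{-\omega_ns}\rho_s.
\end{equation}
Letting $s\to\infty$ shows that every eigenvalue of $L^{\rm per}$ lies in the spectrum of $L_v$. Hence $\|(L^{\rm per}-E)^{-1}\|\lesssim n^2$. By the Sobolev inequality, $W_j=(L^{\rm per}-E)^{-j}1$ satisfies $\|W_j\|_\infty\lesssim n^{2j}$. Now \eqref{e8} with $s=R$ gives, inductively,
\[
\|\G^j\rho-W_j\rho\|\lesssim n^8R^{-3/2},\qquad j\le3.
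\]
So the sum is again $O(n^{-19})$, and \eqref{e7} is proved.

\step3 \emph{Conclusion.} The functions $f\in L^2_+$ with $xf\in L^2$ are dense. Suppose that, for one of them, $\mu_f$ has a nonzero absolutely continuous part on $(0,\infty)$. Then there are $M>0$ and a Borel set $\Delta_0\subset(0,\infty)$ of positive measure on which $\mu_f$ is absolutely continuous, with density between $1/M$ and $M$. Let $E>0$ be a density point of $\Delta_0$, and take $n$, $R$, $t$, $I$ as in Step 2.

For large $n$, the vector $g=P(\Delta_0\cap I)f$ satisfies $\|g\|^2\ge t/M$. Lemma \ref{escape} with $m=M/R$, together with \eqref{e7} and $\|u\rho\|\lesssim R^{-1/2}$, gives $\|RK^*g\|^2\lesssim n^{-15}$. Since $\|f-iRKf\|\le\|xf\|/R$,
\[
\frac{n^{-7}}M\le\|g\|^2=\ji g,f\jd\lesssim\|RK^*g\|+\frac1R\lesssim n^{-15/2}.
\]
This is impossible for large $n$. So $L_u$ has no absolutely continuous spectrum, and the proof of Theorem \ref{thm2} is complete. \qed

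\begin{thebibliography}{99}

\bibitem{BKV} R. Badreddine, R. Killip and M. Vi\c{s}an, \emph{Asymptotic stability of Benjamin-Ono multisolitons in $L^2(\R)$}, arXiv:2606.12951.

\bibitem{Ben} T. B. Benjamin, \emph{Internal waves of permanent form in fluids of great depth}, J. Fluid Mech. 29 (1967).

\bibitem{BGGM} E. Blackstone, L. Gassot, P. G\'erard and P. D. Miller, \emph{The Benjamin-Ono initial-value problem for rational data with application to long-time asymptotics and scattering}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire.

\bibitem{BK} T. L. Bock and M. D. Kruskal, \emph{A two-parameter Miura transformation of the Benjamin-Ono equation}, Phys. Lett. A 74 (1979).

\bibitem{CK} M. Christ and A. Kiselev, \emph{Absolutely continuous spectrum for one-dimensional Schr\"odinger operators with slowly decaying potentials: some optimal results}, J. Amer. Math. Soc. 11 (1998).

\bibitem{DK} P. Deift and R. Killip, \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. 203 (1999).

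\bibitem{FP} G. Fonseca and G. Ponce, \emph{The IVP for the Benjamin-Ono equation in weighted Sobolev spaces}, J. Funct. Anal. 260 (2011).

\bibitem{GGM} L. Gassot, P. G\'erard and P. D. Miller, \emph{A proof of the soliton resolution conjecture for the Benjamin-Ono equation}, arXiv:2601.10488.

\bibitem{Ge} P. G\'erard, \emph{An explicit formula for the Benjamin-Ono equation}, Tunis. J. Math. 5 (2023).

\bibitem{GK} P. G\'erard and T. Kappeler, \emph{On the integrability of the Benjamin-Ono equation on the torus}, Comm. Pure Appl. Math. 74 (2021).

\bibitem{Ka} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. 12 (1959).

\bibitem{KLV} R. Killip, T. Laurens and M. Vi\c{s}an, \emph{Sharp well-posedness for the Benjamin-Ono equation}, Invent. Math. 236 (2024).

\bibitem{Ki} A. Kiselev, \emph{Imbedded singular continuous spectrum for Schr\"odinger operators}, J. Amer. Math. Soc. 18 (2005).

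\bibitem{KLS} A. Kiselev, Y. Last and B. Simon, \emph{Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators}, Comm. Math. Phys. 194 (1998).

\bibitem{La} Y. Last, \emph{Quantum dynamics and decompositions of singular continuous spectra}, J. Funct. Anal. 142 (1996).

\bibitem{LP} F. Linares and G. Ponce, \emph{On decay and regularity properties of solutions to the Benjamin-Ono equation}, arXiv preprint, September 2025.

\bibitem{Na} A. Nakamura, \emph{B\"acklund transform and conservation laws of the Benjamin-Ono equation}, J. Phys. Soc. Japan 47 (1979).

\bibitem{vNW} J. von Neumann and E. Wigner, \emph{\"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z. 30 (1929).

\bibitem{On} H. Ono, \emph{Algebraic solitary waves in stratified fluids}, J. Phys. Soc. Japan 39 (1975).

\bibitem{PT} H.-Y. Pan and S.-F. Tian, \emph{Soliton resolution conjecture and soliton gases for the Benjamin-Ono equation with infinite-order multisolitons in the sharp well-posedness space}, arXiv:2610.38198.

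\bibitem{Pe} D. B. Pearson, \emph{Singular continuous measures in scattering theory}, Comm. Math. Phys. 60 (1978).

\bibitem{Re} C. Remling, \emph{The absolutely continuous spectrum of one-dimensional Schr\"odinger operators with decaying potentials}, Comm. Math. Phys. 193 (1998).

\bibitem{SS} B. Simon and T. Spencer, \emph{Trace class perturbations and the absence of absolutely continuous spectra}, Comm. Math. Phys. 125 (1989).

\bibitem{St} R. S. Strichartz, \emph{Fourier asymptotics of fractal measures}, J. Funct. Anal. 89 (1990).

\bibitem{Sun} R. Sun, \emph{Complete integrability of the Benjamin-Ono equation on the multi-soliton manifolds}, Comm. Math. Phys. 383 (2021).

\bibitem{Wu1} Y. Wu, \emph{Simplicity and finiteness of discrete spectrum of the Benjamin-Ono scattering operator}, SIAM J. Math. Anal. 48 (2016).

\bibitem{Wu2} Y. Wu, \emph{Jost solutions and the direct scattering problem of the Benjamin-Ono equation}, SIAM J. Math. Anal. 49 (2017).

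\end{thebibliography}

\end{document}
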